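\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ub}{\overline u}
\newcommand{\ut}{\widetilde u}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\wo}[1]{\|#1\|_{W^{1,p}}}
\newcommand{\wt}[1]{\|#1\|_{W^{2,p}}}
\newcommand{\lip}[1]{\|#1\|_{W^{1,\infty}}}
\newcommand{\co}[1]{\|#1\|_{W^{1,p}_{co}}}
\newcommand{\lco}[1]{\|#1\|_{W^{1,\infty}_{co}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Uniform time of existence for second grade fluids]{Uniform time of existence for second grade fluids with Navier friction boundary conditions}
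\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the second grade fluid equations, which include the $\al$-Euler equations, in a bounded three-dimensional domain with Navier boundary conditions and any friction coefficient $\be$. We prove that strong solutions exist for a time independent of the small parameter $\al$ and of the viscosity $\nu\in[0,1]$, with no relation between the two. This answers two questions of Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes. The time is controlled by the $W^{2,p}$ norm of the initial velocity for any $p>3$, hence by its $H^s$ norm for any $s>5/2$. As $\al,\nu\to0$, the solutions exist and converge on every compact interval on which the Euler solution is regular, even if $\be$ diverges at a logarithmic rate. For the $\al$-Euler equations, H\"older continuity of $\curl(u_0-\al\Delta u_0)$ is sufficient.
\end{abstract}

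\maketitle

\section{Introduction}

The second grade fluid equations with elastic parameter $\al>0$ and viscosity $\nu\geq0$ read
\begin{equation}\label{main}
\partial_tv-\nu\Delta u+u\cdot\nabla v+\sum_jv_j\nabla u_j=-\nabla q,\qquad v=u-\al\Delta u,\qquad\dive u=0,
\end{equation}
with $u$ the velocity and $q$ the pressure. The model goes back to \cite{DF}. For $\nu=0$ it is the $\al$-Euler system, see \cite{MRS}. For $\al=0$ it reduces to the Navier-Stokes equations, and for $\al=\nu=0$ to the Euler equations
\begin{equation}\label{euler}
\partial_t\ub+\ub\cdot\nabla\ub=-\nabla\overline q,\qquad\dive\ub=0.
\end{equation}
The fluid fills a smooth bounded connected open set $\Om\subset\R^3$ with boundary $\Gamma$ and exterior normal $n$. For \eqref{euler} we always impose $\ub\cdot n=0$ on $\Gamma$. For \eqref{main} we impose the Navier conditions with friction coefficient $\be\in\R$:
\begin{equation}\label{navier}
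u\cdot n=0,\qquad[D(u)n]_{tan}+\be u=0\qquad\text{on }\Gamma,
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u$.

For fixed parameters, local strong solutions were constructed in \cite{BR} when $\be=0$; see also \cite{BL} for $W^{2,p}$ solutions with the no-slip condition. To let $\al$ and $\nu$ go to zero, one needs a time of existence that does not depend on them. Without boundaries this follows from Sobolev estimates, see \cite{LT,BILN1}. In a bounded three-dimensional domain, the convergence result of \cite{BILN1} takes such a time as a hypothesis. We do not treat the no-slip condition; for that case see \cite{Bu}, where $\nu>0$ is fixed, and \cite{Ta}, which deals with measure-valued solutions and surveys the literature.

For the Navier-Stokes equations with \eqref{navier}, Masmoudi and Rousset \cite{MR} obtained a uniform time by working in conormal Sobolev spaces. Their regularity assumptions were lowered, in the half-space, by Ayd{\i}n and Kukavica \cite{AK}; see also \cite{A1}. For $\al>0$, the best result in the literature that we know of is due to Busuioc, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{BILN2}. It gives a uniform time if $\be=0$, if $\nu/\al$ is bounded, and if
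\[
\om^\al_0=\curl(u_0-\al\Delta u_0)\quad\text{is bounded in }H^4_{co}\cap W^{1,\infty}_{co}.
\]
This last condition involves seven derivatives of $u_0$. That paper ends with two questions: can one allow $\al$ and $\nu$ to be unrelated, and can one allow $\be\neq0$?

We answer both questions in the affirmative. We also lower the regularity to the classical one for the Euler equations \cite{BB}, and we reach the full lifespan of the Euler solution.

Let us state the results. Fix $p\in(3,\infty)$. Let $d$ be a smooth version of the distance to $\Gamma$ and let $Z=n\times\nabla$. The space $W^{1,\infty}_{co}$ consists of the functions $f$ such that $f$, $Zf$ and $d\nabla f$ are bounded. We measure the velocity with the norm
\begin{equation*}
\|u\|_E=\lip u+\|Z\nabla u\|_{L^p}+\inf_{L\geq0}\Bigl(L+\bigl\|(|\nabla^2u|-L/d)_+\bigr\|_{L^p}\Bigr).
\end{equation*}
The last term is the norm of $\nabla^2u$ in $L^p+d^{-1}L^\infty$. The first summand allows rough data, and the second allows a boundary layer of any thickness. Throughout the paper
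\[
b=1+|\be|,
\]
$C$ denotes a constant depending only on $\Om$ and $p$, and $C_\be$ denotes a constant of the form $Cb^C$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{main}, \eqref{navier} with $u\in L^\infty(0,T;W^{2,p})$ and $\partial_tu\in L^\infty(0,T;W^{1,p})$, the equation being understood as in \eqref{weak} below.

\begin{theorem}[uniform time of existence]\label{T1}
There is a constant $C_\be$ with the following property. Let $\be\in\R$, $\nu\geq0$ and $0<\al\leq1/C_\be$. Let $u_0\in W^{2,p}$ be a nonzero divergence free field satisfying \eqref{navier}. Then there is a unique strong solution with initial velocity $u_0$ on $[0,T]$, where
\[
T=\frac1{C_\be(\|u_0\|_E+\nu)},\qquad\text{and}\qquad\sup_{[0,T]}\|u(t)\|_E\leq C_\be\|u_0\|_E.
\]
Moreover,
\begin{equation}\label{data}
\|u_0\|_E\leq C\wt{u_0}\qquad\text{and}\qquad\|u_0\|_E\leq C_\be\bigl(\|u_0\|_{L^2}+\lco{\om_0^\al}\bigr).
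\end{equation}
\end{theorem}

If $s>5/2$ then $H^s\subset W^{2,p}$ for some $p>3$, so the $H^s$ norm of $u_0$ controls the time of existence. By the second bound in \eqref{data}, the uniform time and the Lipschitz bound of \cite[Theorem 1]{BILN2} hold without the $H^4_{co}$ hypothesis.

\begin{theorem}[convergence]\label{T2}
Given $M,T>0$, there is $K=K(\Om,p,M,T)$ with the following property. Let $\ub$ solve \eqref{euler} on $[0,T]$ with $\sup_t\|\ub(t)\|_E\leq M$. Let $\al>0$, $\nu\geq0$, $\be\in\R$, and let $u_0\in W^{2,p}$ be divergence free, satisfy \eqref{navier} and have $\|u_0\|_E\leq Mb$. Assume that
\[
\delta:=\sqrt{\al+\nu}+\|u_0-\ub(0)\|_{L^p}\leq e^{-Kb}.
\]
Then the strong solution with initial velocity $u_0$ exists on $[0,T]$ and
\begin{equation}\label{concl}
\sup_{[0,T]}\lip u\leq Kb,\qquad\sup_{[0,T]}\|u-\ub\|_{L^p}\leq e^{Kb/2}\delta.
\end{equation}
\end{theorem}

The Euler data need not satisfy \eqref{navier}. For small $\mu>0$, denote by $w=S_\mu f$ the solution of
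\begin{equation}\label{stokes}
w-\mu\Delta w+\nabla\pi=f,\qquad\dive w=0,\qquad w\text{ satisfies \eqref{navier}}.
\end{equation}
By Proposition \ref{Pstokes}, one can always take $u_0=S_\al\ub(0)$, after multiplying $M$ by a constant. With this choice, if $\al,\nu\to0$ and $|\be|=o(\log\frac1{\al+\nu})$, then the lower limit of the lifespans is at least the lifespan of $\ub$ in $E$.

The last theorem covers all classical Euler solutions with H\"older continuous gradient.

\begin{theorem}[H\"older data]\label{T3}
Let $0<\gamma<1$, $p>\frac6\gamma-3$ and $M,T>0$. There is $K=K(\Om,p,\gamma,M,T)$ with the following property. Let $\ub$ solve \eqref{euler} on $[0,T]$ with $\sup_t\|\ub(t)\|_{C^{1,\gamma}}\leq M$, and assume that $\delta:=\sqrt{\al+\nu}\leq e^{-Kb}$. Then the strong solution with initial velocity $u_0=S_{\al+\nu}\ub(0)$ exists on $[0,T]$ and satisfies \eqref{concl}.
\end{theorem}

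When $\nu=0$ this choice of $u_0$ gives $\om^\al_0=\curl\ub(0)$. So for the $\al$-Euler equations, the conormal hypotheses of \cite{BILN2} can be replaced by $\om_0^\al\in C^\gamma$, for any $\gamma>0$.

We now describe the method. In \cite{BILN2} the estimates are made on $\curl v$, whose equation contains the factor $\nu/\al$. We work with $u$ instead, and write \eqref{main} as
\[
\partial_tu+u\cdot\nabla u+\frac\nu\al(u-S_\al u)=N.
\]
The field $N$ solves an elliptic problem that does not involve $\nu$; for $\nu=0$ this is the form of the equations used in \cite{MRS}. We then look for quantities that $S_\al$ increases by at most $O(\al)$, so that the factor $1/\al$ cancels. For the derivatives $Z$ we use the modified vorticity of \cite{MR}, which vanishes on $\Gamma$. For the normal derivative of the vorticity we use a convex functional, modelled on Bernstein's interior gradient estimate, whose integrand vanishes near $\Gamma$. Finally, the dangerous quadratic terms always contain a conormal derivative of $u$ as a factor. For the vortex stretching term this observation was used by Ayd{\i}n \cite{A2}. We show that it also holds for the leading part of the elastic stress.

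Section \ref{Sprel} collects notation, boundary identities and the classical results that we use. Section \ref{Sco} introduces our norms and Section \ref{Sell} contains the linear elliptic estimates. The \textit{a priori} estimates are in Section \ref{Sap}, and the theorems are proved in Section \ref{Send}. Section \ref{Sfin} discusses optimality and what remains open.

\section{Notation and preliminary results}\label{Sprel}

We sum over repeated indices, we write $\|\cdot\|_r$ for the norm of $L^r(\Om)$ and $p'$ for the conjugate exponent of $p$, and we set $\om=\curl u$. Smooth means smooth up to the boundary. A vector field is \emph{admissible} if it is divergence free and tangent to $\Gamma$. We always assume $\al\leq1$.

Fix $d\in C^\infty(\overline\Om)$, positive in $\Om$ and equal to the distance to $\Gamma$ near $\Gamma$. On $\overline\Om$ we set
\[
n=-\nabla d,\qquad\partial_n=n\cdot\nabla,\qquad\chi=1-|n|^2,\qquad Z=(Z_1,Z_2,Z_3)=n\times\nabla.
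\]
Near $\Gamma$ we have $\chi=0$ and $\partial_nn=0$. The vector fields $Z_i$ are divergence free, $Z_id=0$, and $n\cdot\curl f=Z\cdot f$. Every vector $\xi$ decomposes as
\begin{equation}\label{dec}
\xi=(\xi\cdot n)n+n\times(\xi\times n)+\chi\xi.
\end{equation}
In particular $\partial_i=n_i\partial_n+\mathcal T_i$, where $\mathcal T_i$ is a combination of the $Z_j$ and $d\partial_j$ with smooth coefficients.

The letter $\cC$ stands for any \emph{conormal operator}, that is, any $a_j\partial_j+a_0$ with smooth matrix coefficients such that $a_jn_j=0$ on $\Gamma$. It may change at each occurrence, and its coefficients depend only on $\Om$ unless we say otherwise. Such an operator is a combination of $1$, $Z_j$ and $d\partial_j$. The restriction of $\cC f$ to $\Gamma$ depends only on the restriction of $f$.

The following identities are essentially contained in \cite{BR,MR,BILN2}.

\begin{lemma}\label{Lid}
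Let $u$ be divergence free. Then
\begin{align}
\partial_iu_j&=n_i(\om\times n)_j+\cC u&&\text{in }\Om,\label{grad}\\
\partial_n(u\cdot n)&=Z\cdot(u\times n)-(u\cdot n)\dive n&&\text{near }\Gamma.\label{dn}
\end{align}
If $u$ is tangent to $\Gamma$, then \eqref{navier} is equivalent to $\om\times n=Bu$ on $\Gamma$, where $B=2\nabla n-2\be I$.
\end{lemma}
\begin{proof}
Since $\dive u=0$, we have $(\om\times n)_j=\partial_nu_j-(n_i\partial_j-n_j\partial_i)u_i$, which gives \eqref{grad}. To get \eqref{dn}, take the divergence of \eqref{dec} with $\xi=u$ and use $\curl n=0$. Finally,
\[
2D(u)n=\om\times n+2\nabla(u\cdot n)-2(\nabla n)u.
\]
On $\Gamma$ the middle term on the right is normal and the other two are tangent.
\end{proof}

Thus a divergence free field satisfying \eqref{navier} obeys
\begin{equation}\label{bgrad}
\partial_iu_j=n_i(Bu)_j+\cC u\quad\text{on }\Gamma.
\end{equation}
It also has $\om=(Z\cdot u)n+n\times Bu$ on $\Gamma$, so for some $C_1\geq1$
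\begin{equation}\label{bom}
\|\om\|_{L^\infty(\Gamma)}\leq C_1\bigl(b\|u\|_\infty+\|Zu\|_\infty\bigr).
\end{equation}

For a matrix $Q$ we write $(\dive Q)_i=\partial_kQ_{ik}$.

\begin{lemma}\label{Lsec}
Let $\mathcal D$ be a second order operator with smooth coefficients whose principal part $a_{ij}\partial_i\partial_j$ satisfies $a_{ij}n_in_j=0$ on $\Gamma$. Then $\mathcal Df=\dive\cC f+\cC f$. This applies to $[Z_k,\Delta]$, to $Q\mapsto Z\cdot\dive Q$, and to $Q\mapsto\curl\dive Q-\Delta(n\times Qn)$.
\end{lemma}
\begin{proof}
Up to an operator of order one, $\mathcal D$ equals $\partial_ia_{ij}\mathcal T_j+\partial_na_{ij}n_j\mathcal T_i+\partial_na_{ij}n_in_j\partial_n$. The operators $\mathcal T_j$ and $a_{ij}n_in_j\partial_n$ are conormal. Any operator of order one has the form $g\mapsto\dive(ag)+a'g$, so the first assertion follows. If $Z_k=z\cdot\nabla$, then for $[Z_k,\Delta]$ we find $a_{ij}n_in_j=-2n\cdot\partial_nz=2z\cdot\partial_nn=0$ near $\Gamma$. For the other two operators the condition is immediate.
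\end{proof}

We use the following classical facts.

\emph{Interpolation.} With $\tau=\frac12-\frac3{2p}$ and some $\tau'\in(0,1)$,
\begin{equation}\label{GN}
\|f\|_\infty\leq C\|f\|_p^{2\tau}\wo f^{1-2\tau},\qquad\|f\|_\infty\leq C\|f\|_2^{\tau'}\wo f^{1-\tau'}.
\end{equation}

\emph{The div-curl system} \cite{AS}. For $r\in\{2,p\}$, $k\in\{0,1\}$ and $f\in L^r$,
\begin{equation}\label{dc}
\|f\|_{W^{k+1,r}}\leq C\bigl(\|f\|_2+\|\dive f\|_{W^{k,r}}+\|\curl f\|_{W^{k,r}}+\|f\cdot n\|_{W^{k+1-1/r,r}(\Gamma)}\bigr)
\end{equation}
whenever the right-hand side is finite. The Leray projector $\PP$ onto admissible fields is bounded on every $W^{k,r}$, $1<r<\infty$, and on $C^{1,\gamma}$. If $u$ is admissible and Lipschitz, then $u\cdot\nabla u$ has divergence $\partial_iu_j\partial_ju_i$ and normal trace $-u\cdot(\nabla n)u$. Hence
\begin{equation}\label{press}
\wo{(I-\PP)(u\cdot\nabla u)}\leq C\lip u^2.
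\end{equation}

\emph{The Stokes problem.} Let $\mathfrak a(u,\psi)=2\int_\Om D(u):D(\psi)+2\be\int_\Gamma u\cdot\psi$. If $u$ is divergence free and satisfies \eqref{navier}, and if $\psi$ is tangent to $\Gamma$, then $-\int_\Om\Delta u\cdot\psi=\mathfrak a(u,\psi)$. By the Korn and trace inequalities, $\|u\|_2^2+\al\,\mathfrak a(u,u)$ is coercive on $H^1$ when $\al b^2$ is small. Then $S_\al=S_\al\PP$ is well defined on $L^2$. By elliptic regularity \cite{ADN,AACG} it maps $W^{k,r}$ continuously into $W^{k+2,r}$, for $k\geq0$ and $2\leq r<\infty$. We use this only for fixed $\al$ and $\be$.

For strong solutions, \eqref{main} means that for almost every $t$ and all admissible $\psi\in H^1$,
\begin{equation}\label{weak}
\int_\Om\partial_tu\cdot\psi+\al\,\mathfrak a(\partial_tu,\psi)+\nu\,\mathfrak a(u,\psi)=\int_\Om v\cdot(u\cdot\nabla\psi-\psi\cdot\nabla u).
\end{equation}

\section{Conormal spaces}\label{Sco}

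For $r\in\{p,\infty\}$ we define
\[
\|f\|_{W^{1,r}_{co}}=\|f\|_r+\|Zf\|_r+\|d\nabla f\|_r,\qquad\text{and}\qquad\|u\|_X=\|u\|_p+\co{\nabla u}.
\]
Clearly $\wo{\cC u}\leq C\|u\|_X$ and $\|u\|_X\leq C\|u\|_E\leq C\wt u$.

\begin{lemma}\label{Lco}
\textup{a)} Every $u\in X$ satisfies $\lco u\leq C\|u\|_p^\tau\|u\|_X^{1-\tau}$.

\textup{b)} If $u\in W^{1,p}$ is admissible, then
\[
\wo u+\wo{Zu}\leq C(\|u\|_2+\|\om\|_p+\|Z\om\|_p),\qquad\|u\|_X\leq C(\|u\|_2+\co\om).
\]
If moreover $\|\om\|_\infty\leq L$, then $\|u\|_E\leq C\bigl(\|u\|_X+L+\|(|\nabla\om|-L/d)_+\|_p\bigr)$.
\end{lemma}
\begin{proof}
Let $V$ be one of the $Z_i$ or $d\partial_i$.

a) For a component $f$ of $u$, an integration by parts along $V$ gives
\[
\|Vf\|_p^p\leq C\|f\|_p\|Vf\|_p^{p-2}\|f\|_X.
\]
Now apply the first inequality in \eqref{GN} to $f$ and to $Vf$.

b) Both $\dive Vu$ and $\curl Vu-V\om$ are bounded by $C|\nabla u|$. The normal trace of $Vu$ is $-u\cdot Vn$. This is clear for smooth $u$, and follows in general because smooth admissible fields are dense among admissible $W^{1,p}$ fields. Applying \eqref{dc} to $u$ and to $Vu$ gives the first two bounds. The last one follows from \eqref{grad} and its gradient.
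\end{proof}

We now define the two quantities that we shall propagate. For any vector field $u$ with curl $\om$, let $\ell_1u,\dots,\ell_{10}u$ be the components of
\[
\ell u=(u,\ \om\cdot n,\ \om\times n-Bu,\ \chi\om).
\]
Let $\mathcal P$ be the family of all the operators $\ell_j$ and $Z_i\ell_j$, and set
\[
\tn u^p=\sum_{P\in\mathcal P}\|Pu\|_p^p.
\]
Next, let $k_0\geq10$ be a constant depending on $\Om$, to be fixed in Lemma \ref{Lvec}. For $L>0$ and vector-valued $f$ we set, with Euclidean norms,
\[
\Theta_L[f]=|\nabla f|+\frac1d\Bigl(\frac{|f|^2}L-k_0L\Bigr),\qquad h_L[f]=\max(\Theta_L[f],0).
\]
At each point, $\Theta_L[f]$ is a convex function of $(f,\nabla f)$. We have
\begin{equation}\label{hL}
|\nabla f|\leq\frac{k_0L}d+h_L[f],\qquad\text{and}\qquad h_L[f]\leq\Bigl(|\nabla f|-\frac Ld\Bigr)_+\quad\text{if }|f|\leq3L.
\end{equation}
In particular $h_L[f]$ has compact support in $\Om$ if $f\in C^1(\overline\Om)$ and $|f|\leq3L$.

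\begin{lemma}\label{Lnorm}
Let $u\in X$ be admissible.

\textup{a)} We have $\tn u\leq Cb\|u\|_X$, and
\[
\|u\|_\infty+\|Zu\|_\infty\leq Cb\tn u,\qquad\|u\|_X\leq C(b\tn u+\|d\nabla\om\|_p).
\]

\textup{b)} If $\|\om\|_\infty\leq2L$, then $\|u\|_E\leq C\bigl(\tn u+b\lco u+L+\|h_L[\om]\|_p\bigr)$.

\textup{c)} If $L\geq C\|u\|_E$, then $\|\om\|_\infty\leq L$ and $\|(|\nabla\om|-L/d)_+\|_p\leq C\|u\|_E$.
\end{lemma}
\begin{proof}
The first bound and c) follow from the definitions. By \eqref{dec},
\[
\|\om\|_p+\|Z\om\|_p\leq C(\tn u+b\|u\|_p+b\|Zu\|_p).
\]
The rest follows from this, Lemma \ref{Lco} b) and \eqref{hL}.
\end{proof}

\section{Elliptic estimates in conormal spaces}\label{Sell}

Let $f\in W^{1,p}$ and $g\in L^p$ be scalar functions and let $R\geq0$. We say that $(f,g)$ has \emph{defect} $R$ if
\begin{equation}\label{defect}
\Bigl|\int_\Om(f-g)\psi+\al\int_\Om\nabla f\cdot\nabla\psi\Bigr|\leq\al R\|\psi\|_{W^{1,p'}}
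\end{equation}
for all $\psi\in W^{1,p'}$, or if $f\in W_0^{1,p}$ and \eqref{defect} holds for all $\psi\in W^{1,p'}_0$. For example, suppose that smooth functions satisfy
\begin{equation}\label{strong}
\begin{gathered}
f-\al\Delta f=g+\al(\dive G+G_0)\quad\text{in }\Om,\\
\text{and either }f=0\text{ on }\Gamma\text{ or }\partial_nf+G\cdot n=\cC k\text{ on }\Gamma.
\end{gathered}
\end{equation}
Then $(f,g)$ has defect $C(\|G\|_p+\|G_0\|_p+\wo k)$. Indeed, $\cC$ maps $W^{1-1/p,p}(\Gamma)$ into $W^{-1/p,p}(\Gamma)$, which is the dual of the trace space of $W^{1,p'}$.

\begin{lemma}\label{Lsc}
If $(f,g)$ has defect $R$, then
\begin{gather}
\|f\|_p^p\leq\|g\|_p^p+C\al(R+\|f\|_p)^p,\label{sc1}\\
\|f\|_p+\sqrt\al\|\nabla f\|_p\leq C(\|g\|_p+\sqrt\al R).\label{sc2}
\end{gather}
If $g=0$, then $\wo f\leq CR$ and $\|f\|_\infty\leq C\al^\tau R$.
\end{lemma}
\begin{proof}
By the Hahn-Banach theorem, the functional in \eqref{defect} equals $\al\int(G\cdot\nabla\psi+G_0\psi)$ with $\|G\|_p+\|G_0\|_p\leq CR$. Take $\psi=|f|^{p-2}f$, and use the positive term $\al(p-1)\int|f|^{p-2}|\nabla f|^2$ to absorb the factor $\nabla f$ multiplying $G$. We get
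\[
\|f\|_p^p\leq\|g\|_p\|f\|_p^{p-1}+C\al\bigl(R^2\|f\|_p^{p-2}+R\|f\|_p^{p-1}\bigr).
\]
Young's inequality gives \eqref{sc1}. Dividing instead by $\|f\|_p^{p-2}$ gives the bound for $\|f\|_p$ in \eqref{sc2}.

Now view $f$ as a weak solution of a Dirichlet or Neumann problem for $\Delta$. On balls of small radius $r$, the standard local $W^{1,p}$ estimate reads
\[
\|\nabla f\|_{L^p(\Om\cap B_r)}\leq C\bigl\|r^{-1}|f|+|G|+r|G_0|+r\al^{-1}|f-g|\bigr\|_{L^p(\Om\cap B_{2r})}.
\]
Take $r$ to be a small fixed multiple of $\sqrt\al$ and sum the $p$-th powers over a covering with bounded overlap. This proves \eqref{sc2}. The last assertion follows from \eqref{sc2} and \eqref{GN}.
\end{proof}

Part a) of the next lemma is our tool for normal derivatives. It involves no boundary condition, and its constant is exactly $1$.

\begin{lemma}\label{Lvec}
One can choose $k_0$ so that the following holds. Let $f\in W^{2,p}$ be vector-valued and suppose that $g=f-\al\Delta f\in W^{1,p}_{co}$.

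\textup{a)} If $\|f\|_\infty\leq L$, then $\|h_L[f]\|_p\leq\|h_L[g]\|_p$.

\textup{b)} We have $\|d\nabla f\|_p\leq C(\|f\|_p+\co g)$.

\textup{c)} If $f$ and $k$ are smooth, $f=k$ on $\Gamma$ and $\al\leq1/C$, then $\co f\leq C(\co g+\wo k)$.
\end{lemma}
\begin{proof}
a) By homogeneity we take $L=1$ and drop the subscript. Note that $f\in C^1(\overline\Om)\cap W^{3,p}_{loc}$. On the support of $h[f]$ we have $s:=d|\nabla f|\geq k_0-1$, so $\Theta[f]$ is of class $W^{2,p}$ near this compact set. On it,
\[
\Delta|\nabla f|\geq\frac{\nabla f}{|\nabla f|}:\nabla\Delta f,\qquad
\Delta\frac{|f|^2-k_0}d\geq\frac{2f\cdot\Delta f}d+\frac{2s^2-Cs-Ck_0}{d^3},
\]
with $C$ independent of $k_0$. Fix $k_0$ so large that $2s^2-Cs-Ck_0\geq0$ for all $s\geq k_0-1$. Since $-\al\Delta f=g-f$, convexity gives
\[
\Theta[f]-\al\Delta\Theta[f]\leq\Theta[f]+\frac{\nabla f}{|\nabla f|}:\nabla(g-f)+\frac{2f\cdot(g-f)}d\leq\Theta[g].
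\]
Multiplying by $h[f]^{p-1}$ and integrating by parts, we obtain $\int h[f]^p\leq\int h[g]h[f]^{p-1}$. H\"older's inequality gives a).

b) The function $f_0=d(f-g)$ belongs to $W_0^{1,p}$ and
\[
f_0-\al\Delta f_0=\al\partial_i\bigl(\partial_i(dg)-2f\partial_id\bigr)+\al f\Delta d.
\]
By the last assertion of Lemma \ref{Lsc}, $\wo{f_0}\leq C(\wo{dg}+\|f\|_p)$.

c) Let $f_1$ solve $f_1-\al\Delta f_1=\al\Delta k$ with $f_1=0$ on $\Gamma$. Lemma \ref{Lsc} gives $\wo{f_1}\leq C\wo k$. Replacing $(f,g)$ by $(f-k-f_1,g-k)$, we may assume $k=0$. Then $\|f\|_p\leq C\|g\|_p$ by \eqref{sc2}, and b) controls $d\nabla f$. Finally, $Z_if$ vanishes on $\Gamma$ and
\[
Z_if-\al\Delta Z_if=Z_ig+\al[Z_i,\Delta]f.
\]
By Lemma \ref{Lsec}, the components of $(Z_if,Z_ig)$ have defect $C\co f$. So \eqref{sc2} gives $\co f\leq C\co g+C\sqrt\al\co f$, and the last term can be absorbed.
\end{proof}

We turn to the Stokes problem. The essential point is that $\tn u^p$ has coefficient $1$ in \eqref{S2}.

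\begin{proposition}\label{Pstokes}
Let $\al\leq1/C_\be$, let $u\in W^{1,p}$ be admissible and let $w=S_\al u$. Then
\begin{gather}
\wo w+\sqrt\al\wt w+\al^{-1/2}\|w-u\|_p\leq C_\be\wo u,\label{S1}\\
\|w\|_X\leq C_\be\|u\|_X,\qquad\tn w^p\leq\tn u^p+C_\be\al\|u\|_X^p,\label{S2}\\
\|w\|_E\leq Cb\|u\|_E,\label{S3}
\end{gather}
whenever the right-hand sides are finite.
\end{proposition}
\begin{proof}
Let $\zeta=\curl w$, so that $\zeta-\al\Delta\zeta=\om$. In this proof, coefficients may depend polynomially on $\be$. Assume first that $u$ is smooth.

\emph{The pressure.} The function $\pi$ in \eqref{stokes} is harmonic. Since $Z\cdot(fn)=0$ for every scalar $f$, on $\Gamma$ we have
\[
\partial_n\pi=\al n\cdot\Delta w=-\al Z\cdot\zeta=-\al Z\cdot(n\times Bw).
\]
The $W^{2,p}$ estimate for the Neumann problem gives $\wo{\nabla\pi}\leq C_\be\al\|w\|_X$. As $\curl\nabla\pi=0$, it follows that
\begin{equation}\label{pi}
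\|P\nabla\pi\|_p\leq C_\be\al\|w\|_X\qquad\text{for all }P\in\mathcal P.
\end{equation}

\emph{The scalar problems.} For $P\in\mathcal P$ we have
\[
Pw-\al\Delta Pw=Pu-P\nabla\pi+\al[P,\Delta]w.
\]
We claim that $(Pw,Pu-P\nabla\pi)$ has defect $C_\be\wo w$ if $P=\ell_j$, and defect $C_\be\|w\|_X$ if $P=Z_i\ell_j$.

The operator $[\ell_j,\Delta]$ has order at most two. So $[\ell_j,\Delta]w=\dive G+G_0$, where $G$ and $G_0$ are linear combinations of $w$ and $\nabla w$. By \eqref{bgrad}, $G\cdot n=\cC w$ on $\Gamma$. The components of $\zeta\times n-Bw$ and of $\chi\zeta$ vanish on $\Gamma$. The other components of $\ell w$ satisfy $\partial_n\ell_jw=\cC w$ on $\Gamma$. For $w$ itself this is \eqref{bgrad}, and for $\zeta\cdot n$ identity \eqref{dn} gives
\[
\partial_n(\zeta\cdot n)=Z\cdot(Bw)-(Z\cdot w)\dive n\quad\text{on }\Gamma.
\]
We are thus in the situation \eqref{strong} with $k=w$, which proves the first claim.

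Next, $[Z_i\ell_j,\Delta]w=Z_i(\dive G+G_0)+[Z_i,\Delta]\ell_jw$. By Lemma \ref{Lsec} this equals $\dive G'+G'_0$, with $G'$ and $G_0'$ of the form $\cC(w,\nabla w)$. If $\ell_jw$ vanishes on $\Gamma$, so does $Z_i\ell_jw$. For the other components we write
\[
\partial_nZ_i\ell_jw=Z_i\partial_n\ell_jw+[\partial_n,Z_i]\ell_jw.
\]
The vector field $[\partial_n,Z_i]$ annihilates $d$ near $\Gamma$, so it is conormal. Hence $\partial_nZ_i\ell_jw+G'\cdot n=\cC(w,\nabla w)$ on $\Gamma$. By \eqref{bgrad}, the pair $(w,\nabla w)$ agrees on $\Gamma$ with a function $k$ such that $\wo k\leq C_\be\|w\|_X$. This proves the second claim.

If $u$ is not smooth, approximate it in $W^{1,p}$ by smooth admissible fields. The corresponding $w$ converge in $W^{3,p}$. For smooth $\psi$ we can pass to the limit in \eqref{defect}, using $\int\psi\,Z_i\ell_ju=-\int\ell_ju\,Z_i\psi$. This identity holds for $u\in X$, because $Z_i$ commutes with cut-off functions of $d$. So the first claim holds for $u\in W^{1,p}$ and the second for $u\in X$.

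\emph{Proof of \eqref{S1}.} We use \eqref{sc2} for $P=\ell_j$, together with \eqref{dec}, \eqref{dc} and \eqref{pi}:
\[
\wo w+\sqrt\al\wt w\leq C_\be\bigl(\wo u+\sqrt\al\wo w+\al\wt w\bigr).
\]
The last two terms are absorbed if $\al\leq1/C_\be$. It remains to note that $w-u=\al\PP\Delta w$.

\emph{Proof of \eqref{S2}.} Summing \eqref{sc1} over $\mathcal P$ and using \eqref{pi}, we get
\[
\tn w^p\leq\tn u^p+C_\be\al(\|u\|_X+\|w\|_X)^p.
\]
Lemmas \ref{Lnorm} a) and \ref{Lvec} b) give $\|w\|_X\leq C(b\tn w+\|u\|_X)$. For $\al\leq1/C_\be$ these two inequalities imply \eqref{S2}.

\emph{Proof of \eqref{S3}.} By Lemma \ref{Lco} a), \eqref{S1} and \eqref{S2}, we have $\lco{w-u}\leq C_\be\al^{\tau/2}\|u\|_X$. So for $\al\leq1/C_\be$ we have $\lco w\leq C\|u\|_X$, and also $\tn w\leq Cb\|u\|_X$. The maximum principle and \eqref{bom} give
\begin{equation}\label{mp}
\|\zeta\|_\infty\leq\max\bigl(\|\om\|_\infty,\|\zeta\|_{L^\infty(\Gamma)}\bigr)\leq\max\bigl(\|\om\|_\infty,C_1b\lco w\bigr).
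\end{equation}
Take $L=Cb\|u\|_E$ with $C$ large. Then Lemmas \ref{Lvec} a) and \ref{Lnorm} c) give $\|h_L[\zeta]\|_p\leq C\|u\|_E$, and Lemma \ref{Lnorm} b) gives \eqref{S3}.
\end{proof}

\section{A priori estimates}\label{Sap}

In this section $\al\leq1/C_\be$ and $u$ is a smooth solution of \eqref{main}, \eqref{navier} on $[0,T]$. We set $D_t=\partial_t+u\cdot\nabla$, $\kappa=\nu/\al$, $w=S_\al u$, $\zeta=\curl w$ and
\begin{equation}\label{Ndef}
N=D_tu+\kappa(u-w),\qquad\theta=\curl N,\qquad F=\theta+\om\cdot\nabla u.
\end{equation}
Taking the curl, we find
\begin{equation}\label{vort}
D_t\om+\kappa(\om-\zeta)=F,\qquad\zeta-\al\Delta\zeta=\om.
\end{equation}
We use the following functions of time:
\begin{gather*}
\Lambda=\lco u,\qquad A=\|\om\|_\infty+b\Lambda,\qquad Y=\|u\|_X+bA,\\
\Sigma=\Lambda A+b\|N\|_\infty+\al^\tau AY,\qquad\rho=AY+b\Sigma.
\end{gather*}
By \eqref{grad}, $\lip u\leq CA$. We first estimate $N$ and $F$ at a fixed time.

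\begin{proposition}\label{PN}
\textup{a)} We have
\[
\|\PP N\|_2\leq Cb\sqrt\al A^2,\qquad\wo N\leq C(A^2+\Sigma),\qquad\Sigma\leq C_\be A^2+2\al^\tau AY,
\]
and $|\int_\Om\PP N\cdot\psi|\leq C\al(A^2+\Sigma)\|\psi\|_{W^{1,p'}}$ for all $\psi\in W^{1,p'}$.

\textup{b)} We have
\[
\|F\|_\infty\leq C\Sigma,\qquad\tn N\leq C\rho,\qquad\|\nabla F\|_p\leq C\Lambda\|\nabla\om\|_p+C\al^{-1/2}\rho.
\]

\textup{c)} If $L>0$ and $\|\om\|_\infty\leq L$, then
\[
|\nabla F|\leq C\,\frac{\Sigma+\Lambda L}d+g\qquad\text{with}\qquad\|g\|_p\leq C(\rho+\Lambda\|h_L[\om]\|_p).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: quadratic terms.} Let $\mathcal Q$ be a quadratic form in $(u,\nabla u)$ with smooth coefficients depending only on $\Om$. Let $\widetilde{\mathcal Q}$ be obtained from it by replacing $\nabla u$ with the right-hand side of \eqref{bgrad}. That right-hand side is bounded by $CA$ in $L^\infty$ and by $CY$ in $W^{1,p}$. Therefore
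\begin{equation}\label{quad}
\widetilde{\mathcal Q}=\mathcal Q\text{ on }\Gamma,\qquad\|\mathcal Q\|_\infty\leq CA^2,\qquad\co{\mathcal Q}+\wo{\widetilde{\mathcal Q}}\leq CAY.
\end{equation}
We call $\mathcal Q$ a \emph{null form} if it is a sum of products $(\cC u)\om_j$ and $(\cC u)(\cC u)$. In this case
\begin{equation}\label{null}
\|\mathcal Q\|_\infty\leq C\Lambda A,\qquad|\nabla\mathcal Q|\leq C\Lambda|\nabla\om|+g_0\quad\text{with }\|g_0\|_p\leq CAY.
\end{equation}
By \eqref{grad} and the identity $\om\cdot n=Z\cdot u$, the term $\om\cdot\nabla u$ is a null form.

\emph{Step 2: the problem solved by $N$.} Up to gradients, $(1-\al\Delta)\kappa(u-w)=-\nu\Delta u$. So \eqref{main} gives, again up to gradients,
\[
N-\al\Delta N=\al\bigl(\Delta u_j\nabla u_j-\Delta u_j\partial_ju-2\partial_ku_j\partial_j\partial_ku\bigr)=\al\dive Q,
\]
where
\[
Q_{ik}=\partial_ku_j\partial_iu_j-\partial_ku_j\partial_ju_i-\partial_ju_k\partial_ju_i.
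\]
In particular
\begin{equation}\label{theq}
\theta-\al\Delta\theta=\al\curl\dive Q.
\end{equation}
If we replace $\partial_iu_j$ by $n_ie_j$, with $e\cdot n=0$, then $Q$ becomes $|e|^2n\otimes n-|n|^2e\otimes e$, and $Qn$ becomes parallel to $n$. By \eqref{grad}, this shows that
\[
\Xi:=n\times Qn\quad\text{is a null form.}
\]

The field $N-u\cdot\nabla u=\partial_tu+\kappa(u-w)$ is divergence free and satisfies \eqref{navier}. Also $u\cdot\nabla(\om\times n-Bu)=0$ on $\Gamma$. Since $\curl(u\cdot\nabla u)=u\cdot\nabla\om-\om\cdot\nabla u$, we obtain
\begin{equation}\label{thbc}
\theta\times n=BN+\Upsilon\text{ on }\Gamma,\qquad\Upsilon=(u\cdot\nabla B)u-\om\times(u\cdot\nabla n)-(\om\cdot\nabla u)\times n.
\end{equation}
The matrix $\nabla B$ does not depend on $\be$, so $\Upsilon$ is a null form.

\emph{Step 3: an energy estimate.} By \eqref{press}, $\wo{N-\PP N}\leq CA^2$. The field $\PP N+\al\curl\theta-\al\dive Q$ is a gradient. Hence, for admissible $\psi$,
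\begin{equation}\label{PNw}
\int_\Om\PP N\cdot\psi+\al\int_\Om\theta\cdot\curl\psi=-\al\int_\Om Q_{ik}\partial_k\psi_i+\al\int_\Gamma(\theta\times n+Qn)\cdot\psi.
\end{equation}
Take $\psi=\PP N$. We use \eqref{thbc}, \eqref{dc} and the trace inequality $\|\psi\|_{L^2(\Gamma)}^2\leq C\|\psi\|_2\|\psi\|_{H^1}$ to get
\[
\|\PP N\|_2^2+\al\|\theta\|_2^2\leq C\al b\,(\|\PP N\|_2+A^2)(\|\PP N\|_2+\|\theta\|_2).
\]
For $\al b^2$ small this yields $\|\PP N\|_2\leq Cb\sqrt\al A^2$. With \eqref{dc} we deduce
\begin{equation}\label{Nlow}
\|N\|_2\leq CA^2,\qquad\wo N\leq C(A^2+\|\theta\|_p).
\end{equation}

\emph{Step 4: boundary values of $\theta$.} Let $f=\theta\cdot n=Z\cdot N$ and $\rho_0=AY+b\wo N$. By \eqref{theq},
\[
f-\al\Delta f=\al\bigl(Z\cdot\dive Q-2\partial_k(\partial_kn\cdot\theta)+\Delta n\cdot\theta\bigr)=\al(\dive G+G_0),
\]
where, by Lemma \ref{Lsec}, $G=\cC Q-2(\nabla n)\theta$ and $G_0=\cC Q+\Delta n\cdot\theta$. We apply \eqref{dn} to $\theta$ and use \eqref{thbc} and $\partial_nn=0$. This gives
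\[
\partial_nf+G\cdot n=Z\cdot(BN+\widetilde\Upsilon)-(Z\cdot N)\dive n+\cC\widetilde Q\quad\text{on }\Gamma.
\]
By \eqref{strong} and \eqref{quad}, the pair $(f,0)$ has defect $C\rho_0$. So $\wo f\leq C\rho_0$ and $\|f\|_\infty\leq C\al^\tau\rho_0$. Set $k=fn+n\times(BN+\widetilde\Upsilon)+\widetilde\Xi$. Then $\theta+\Xi=k$ on $\Gamma$, and
\[
\wo k\leq C\rho_0,\qquad\|k\|_{L^\infty(\Gamma)}\leq C(\Lambda A+b\|N\|_\infty+\al^\tau\rho_0).
\]

\emph{Step 5: a decomposition of $\theta$.} Write $\theta=-\Xi+\theta_1+\theta_2$, where
\begin{align*}
\theta_1-\al\Delta\theta_1&=\al(\curl\dive Q-\Delta\Xi),&\theta_1&=0\text{ on }\Gamma,\\
\theta_2-\al\Delta\theta_2&=\Xi,&\theta_2&=k\text{ on }\Gamma.
\end{align*}
Lemmas \ref{Lsec} and \ref{Lsc} give $\wo{\theta_1}\leq CAY$ and $\|\theta_1\|_\infty\leq C\al^\tau AY$. Applying the maximum principle to $\theta_2$, we conclude that
\[
\|\theta\|_\infty+\|\theta_2\|_\infty\leq C(\Lambda A+b\|N\|_\infty+\al^\tau\rho_0)=C(\Sigma+\al^\tau b\wo N).
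\]
Insert this in \eqref{Nlow}. For $\al^\tau b$ small we obtain $\wo N\leq C(A^2+\Sigma)$. Since $bA\leq Y$, it follows that $\rho_0\leq C\rho$ and $\al^\tau\rho_0\leq C\Sigma$. Thus
\begin{equation}\label{thinf}
\|\theta\|_\infty+\|\theta_2\|_\infty\leq C\Sigma.
\end{equation}
The second inequality in \eqref{GN}, \eqref{Nlow} and Young's inequality give $b\|N\|_\infty\leq\frac12\Sigma+C_\be A^2$, which is the bound for $\Sigma$. The last bound in a) follows from \eqref{PNw}, applied to $\PP\psi$, and \eqref{thinf}.

\emph{Step 6: proof of \textup{b)} and \textup{c)}.} Lemma \ref{Lvec} c) gives $\co{\theta_2}\leq C\rho$. Hence $\co\theta\leq C\rho$ and
\[
\tn N\leq C(\co\theta+b\wo N)\leq C\rho.
\]
Next, $F=(\om\cdot\nabla u-\Xi)+\theta_1+\theta_2$, and the first term is a null form. Estimate \eqref{sc2} for $\theta_2-k$ gives $\|\nabla\theta_2\|_p\leq C\al^{-1/2}\rho$. Together with \eqref{null} and \eqref{thinf}, this proves b).

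By \eqref{null} and \eqref{hL}, null forms obey the gradient bound in c), and so does $\theta_1$. For $\theta_2$, take $L_1=C(\Sigma+\Lambda L)$ with $C$ large. Then $|\theta_2|\leq L_1$, $|\Xi|\leq L_1$ and $h_{L_1}[\Xi]\leq C\Lambda h_L[\om]+g_0$. Lemma \ref{Lvec} a) gives $\|h_{L_1}[\theta_2]\|_p\leq C(\Lambda\|h_L[\om]\|_p+AY)$. Since $|\nabla\theta_2|\leq k_0L_1/d+h_{L_1}[\theta_2]$, c) follows.
\end{proof}

We can now prove the main estimate. None of its constants depends on $\kappa$.

\begin{proposition}\label{Pap}
There is $C_0=C_0(\Om,p)\geq1$ with the following property. Let $L$ be a positive $C^1$ function on $[0,T]$ such that $\|\om(0)\|_\infty\leq L(0)$ and
\begin{equation}\label{hyp}
\|\zeta\|_{L^\infty(\Gamma)}\leq L,\qquad L'\geq C_0(\Sigma+\Lambda L)\qquad\text{on }[0,T].
\end{equation}
Set
\[
J=\bigl(\tn u^p+\|h_L[\om]\|_p^p\bigr)^{1/p},\qquad H=J+b(L+b\Lambda).
\]
Then $\|\om\|_\infty\leq L$ on $[0,T]$, and
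\begin{equation}\label{Jest}
\frac d{dt}J^p\leq\bigl(C(L+b\Lambda)+C_\be\nu\bigr)H^p+CbL'H^{p-1}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{The bound for $\om$.} Let $m=(\|\om\|_\infty-L)_+$. By the maximum principle, $|\zeta|\leq L+m$. For $C_0$ large, Proposition \ref{PN} b) gives $|F|\leq L'$. So \eqref{vort} implies $(D_t+\kappa)(|\om|-L)\leq\kappa m$. Integrating along trajectories gives $m(t)\leq\kappa\int_0^tm$, hence $m=0$.

It follows that $A\leq L+b\Lambda$. By Lemma \ref{Lnorm} b),
\begin{equation}\label{YH}
Y\leq CH,\qquad\rho\leq C(L+b\Lambda)H+bL'.
\end{equation}

\emph{The estimate of $h=h_L[\om]$.} By \eqref{grad}, $\nabla(u\cdot n)=\cC u$, so $|u\cdot\nabla d|\leq C\Lambda d$. Also $(\om\times n)\cdot\nabla=\om\cdot Z$, so \eqref{grad} gives
\[
|\partial_iu_j\partial_j\om|\leq C(L|Z\om|+\Lambda|\nabla\om|).
\]
Where $h>0$ we have $\nabla\om\neq0$, and we can compute $D_t\Theta_L[\om]$ from \eqref{vort} and its gradient. By convexity, the terms containing $\kappa$ are at most $\kappa(\Theta_L[\zeta]-\Theta_L[\om])$. The time derivative of $L$ contributes at most $-L'/d$. Thus, where $h>0$,
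\[
D_t\Theta_L[\om]\leq\kappa(h_L[\zeta]-h)+|\nabla F|+\frac{2|F|}d+C\Bigl(L|Z\om|+\Lambda|\nabla\om|+\frac{\Lambda L}d\Bigr)-\frac{L'}d.
\]
We use \eqref{hL} and Proposition \ref{PN} b), c). If $C_0$ is large, the last term dominates all the terms containing $1/d$, and we are left with
\[
D_t\Theta_L[\om]\leq\kappa(h_L[\zeta]-h)+g+C(L|Z\om|+\Lambda h).
\]
Multiply by $ph^{p-1}$ and integrate. Since $|\zeta|\leq L$, Lemma \ref{Lvec} a) and H\"older's inequality show that $\int(h_L[\zeta]-h)h^{p-1}\leq0$. Therefore
\begin{equation}\label{hest}
\frac d{dt}\|h\|_p^p\leq C\bigl(\rho+(L+\Lambda)H\bigr)H^{p-1}.
\end{equation}

\emph{The estimate of $\tn u$.} By \eqref{Ndef}, for $P\in\mathcal P$,
\[
D_tPu+\kappa(Pu-Pw)=PN+[u\cdot\nabla,P]u.
\]
The expression $[u\cdot\nabla,\ell_j]u$ is a quadratic form in $(u,\nabla u)$ whose coefficients do not depend on $\be$. By \eqref{quad}, its $W^{1,p}_{co}$ norm is at most $CAY$. Next,
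\[
[u\cdot\nabla,Z_i\ell_j]u=Z_i[u\cdot\nabla,\ell_j]u+V\cdot\nabla\ell_ju,\qquad V\cdot\nabla=[u\cdot\nabla,Z_i].
\]
The field $V$ has the form $\cC u$. It is tangent to $\Gamma$, being the bracket of two tangent fields. So Hardy's inequality gives $\|(V\cdot n)/d\|_p\leq C\|u\|_X$. Using $\partial_i=n_i\partial_n+\mathcal T_i$ and \eqref{hL}, we find
\[
|V\cdot\nabla\ell_ju|\leq CL\frac{|V\cdot n|}d+C\Lambda\bigl(h+|Z\om|+d|\nabla\om|+bA\bigr).
\]
In all cases, then, $\|[u\cdot\nabla,P]u\|_p\leq C(L+b\Lambda)H$.

Multiply the equation for $Pu$ by $p|Pu|^{p-2}Pu$, integrate, and sum over $P$. By the convexity of $s\mapsto|s|^p$ and by \eqref{S2}, the terms containing $\kappa$ contribute at most
\[
\kappa\bigl(\tn w^p-\tn u^p\bigr)\leq C_\be\kappa\al\|u\|_X^p=C_\be\nu\|u\|_X^p.
\]
With Proposition \ref{PN} b) we obtain
\[
\frac d{dt}\tn u^p\leq C_\be\nu H^p+C\bigl(\rho+(L+b\Lambda)H\bigr)H^{p-1}.
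\]
Adding \eqref{hest} and using \eqref{YH} gives \eqref{Jest}.
\end{proof}

\section{Approximation and proofs of the theorems}\label{Send}

We first reduce the theorems to estimates on smooth solutions. In the next lemma the parameters are fixed and constants may depend on them.

\begin{lemma}\label{Lapp}
Let $\al\leq1/C_\be$, and let $u_0\in W^{2,p}$ be divergence free and satisfy \eqref{navier}.

\textup{a)} There is at most one strong solution with initial velocity $u_0$.

\textup{b)} If $u_0$ is smooth, there is a smooth local solution. It can be continued as long as $\lip u$ stays bounded.

\textup{c)} There are smooth divergence free fields $u_0^j$ satisfying \eqref{navier} such that $u^j_0\to u_0$ in $W^{2,p}$. Suppose that the corresponding solutions exist on $[0,T]$ and are bounded in $L^\infty(0,T;E)$. Then a subsequence converges, in $C([0,T];C^1(\overline\Om))$ and weakly in $W^{2,p}$ at each time, to a strong solution with initial velocity $u_0$.
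\end{lemma}
\begin{proof}
a) Let $W=u-u'$ be the difference of two solutions. The bracket $[u,W]=u\cdot\nabla W-W\cdot\nabla u$ equals $[u',W]$, belongs to $W^{1,p}$ and is tangent to $\Gamma$. Taking $\psi=W$ in \eqref{weak} gives
\[
\frac12\frac d{dt}\bigl(\|W\|_2^2+\al\,\mathfrak a(W,W)\bigr)+\nu\,\mathfrak a(W,W)=\int_\Om W\cdot[u,W]+\al\,\mathfrak a(W,[u,W]).
\]
The only term with second derivatives of $W$ is $\int D(W):(u\cdot\nabla)D(W)$, which vanishes. The boundary term $\int_\Gamma u\cdot\nabla|W|^2$ is integrated by parts on $\Gamma$. Using also $\||W||\nabla^2u|\|_2\leq\|W\|_6\|\nabla^2u\|_3$, we bound the right-hand side by $C\wt u\|W\|_{H^1}^2$. Gronwall's lemma gives $W=0$.

b) Consider
\[
\partial_tz+u\cdot\nabla z+z_j\nabla u_j+\kappa(z-u)=0,\qquad u=S_\al z,\qquad z(0)=u_0-\al\Delta u_0.
\]
This is a transport equation whose velocity is admissible and two derivatives smoother than $z$. For $m\geq3$ and short times, the usual iteration is bounded in $H^m$ and contracts in $L^2$, so it produces a local solution. The Moser inequalities give
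\[
\frac d{dt}\|z\|_{H^m}\leq C_m(1+\lip u+\|z\|_\infty)\|z\|_{H^m}.
\]
Integrating along trajectories, $\|z\|_\infty$ stays bounded on bounded intervals as long as $\lip u$ does. So the solution is smooth and can be continued as claimed. Finally $z=u-\al\Delta u+\nabla\pi$ and $D_t\nabla\pi+\partial_j\pi\nabla u_j=\nabla D_t\pi$, so $u$ solves \eqref{main}.

c) Take $u_0^j=S_\al f_j$, where the $f_j$ are smooth and tend to $u_0-\al\Delta u_0$ in $L^p$. The bound in $E$ controls $\Lambda$, $A$, $Y$ and, by Proposition \ref{PN} a), also $\Sigma$ and $\rho$. By Proposition \ref{PN} b) and \eqref{S1}, we have $\|\nabla F\|_p+\|\nabla\zeta\|_p\leq C(1+\|\nabla\om\|_p)$. Differentiating \eqref{vort} and using Gronwall's lemma and \eqref{dc}, we see that the solutions are bounded in $L^\infty(0,T;W^{2,p})$. By \eqref{Ndef}, their time derivatives are bounded in $L^\infty(0,T;W^{1,p})$. The Arzel\`a-Ascoli theorem gives the stated convergence, which is enough to pass to the limit in \eqref{weak}.
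\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The norm of $E$ is continuous on $W^{2,p}$, hence weakly lower semicontinuous. By Lemma \ref{Lapp} we may therefore assume that $u_0$ is smooth. Let $M=\|u_0\|_E$. The constants $c_1,c_2,c_3\geq1$ below are of the type $C_\be$.

By Lemma \ref{Lnorm}, there is $c_1$ such that $\|\om(0)\|_\infty\leq c_1M$, and $J(0)\leq c_1M$ whenever $L(0)\geq c_1M$. By \eqref{bom}, Lemma \ref{Lnorm} a) and \eqref{S2}, there is $c_2$ such that
\[
\|\zeta\|_{L^\infty(\Gamma)}\leq c_2\bigl(\tn u+\al^{1/p}\|u\|_X\bigr).
\]
Set $L(t)=3c_1c_2M(1+c_3Mt)$. Consider an interval $[0,t_1]$, with $t_1\leq1/(c_3M)$, on which the solution exists and
\begin{equation}\label{boot1}
J\leq2c_1M,\qquad\|\om\|_\infty\leq2L.
\end{equation}
On this interval $L\leq6c_1c_2M$. Lemma \ref{Lnorm} a) and \eqref{hL} give $\|u\|_X\leq C_\be M$. Hence $\Lambda$, $A$, $Y$ and $H$ are at most $C_\be M$, and $\Sigma\leq C_\be M^2$ by Proposition \ref{PN} a). These constants do not depend on $c_3$. So \eqref{hyp} holds if $c_3$ is large and $\al\leq1/C_\be$. Proposition \ref{Pap} then gives
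\[
\|\om\|_\infty\leq L,\qquad J(t)^p\leq(c_1M)^p+C_\be(M+\nu)M^pt.
\]
For $t\leq T=1/(C_\be(M+\nu))$, with $C_\be$ large enough, both inequalities in \eqref{boot1} are therefore strict. By continuity they hold on $[0,T]$ as long as the solution exists. Lemma \ref{Lnorm} b) gives $\|u\|_E\leq C_\be M$, and by Lemma \ref{Lapp} b) the solution exists on $[0,T]$.

It remains to prove the second bound in \eqref{data}. Let $y=\PP(u_0-\al\Delta u_0)$, so that $u_0=S_\al y$ and $\curl y=\om_0^\al$. By \eqref{dc}, Lemma \ref{Lco} b) and \eqref{S1},
\[
\|y\|_E\leq C(\|y\|_2+\lco{\om_0^\al}),\qquad\|y\|_2\leq\|u_0\|_2+C_\be\sqrt\al\|y\|_E.
\]
For $\al\leq1/C_\be$ we get $\|y\|_E\leq C(\|u_0\|_2+\lco{\om_0^\al})$, and we conclude with \eqref{S3}.
\end{proof}

Theorems \ref{T2} and \ref{T3} both follow from the next proposition, in which the $X$ norm may be as large as a negative power of $\delta$.

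\begin{proposition}\label{Pstab}
Let $0\leq\sigma<\frac{p-3}{p+3}$, $M\geq1$ and $T>0$. There is $K=K(\Om,p,\sigma,M,T)$ with the following property. Assume that $\sqrt{\al+\nu}\leq\delta\leq e^{-Kb}$. Let $\ub$ solve \eqref{euler} on $[0,T]$, and suppose that at each time there is a field $\ut\in X$ with
\[
\lip\ub+\lip\ut+\delta^{-1}\|\ut-\ub\|_p+\delta^\sigma\|\ut\|_X\leq M.
\]
Let $u_0\in W^{2,p}$ be divergence free and satisfy \eqref{navier}. Suppose that $\om_0=\curl u_0$ satisfies $\|\om_0\|_\infty\leq Mb$, and that
\[
\delta^{-1}\|u_0-\ub(0)\|_p+\delta^\sigma\|u_0\|_X+\delta^\sigma\bigl\|(|\nabla\om_0|-Mb/d)_+\bigr\|_p\leq Me^b.
\]
Then the strong solution with initial velocity $u_0$ exists on $[0,T]$ and satisfies \eqref{concl}.
\end{proposition}
\begin{proof}
By Lemma \ref{Lapp} we may assume that $u_0$ is smooth, after doubling $M$. We shall choose a constant $K_1$ first, and $K$ afterwards. We write $C_*$ for constants that depend on $\Om,p,\sigma,M,T$ but not on $K_1$ or $K$. Since $C_\be\leq e^{Cb}$, for $K$ large we have $\al\leq1/C_\be$ and $C_\be\nu\leq1$.

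The condition on $\sigma$ says that $\eta:=\tau-\sigma(1-\tau)>0$. It also implies $\sigma<2\tau$. By Lemma \ref{Lco} a), for $K$ large,
\begin{equation}\label{int}
\|f\|_p\leq e^{C_*b}\delta\quad\text{and}\quad\|f\|_X\leq e^{(C_*+K_1)b}\delta^{-\sigma}\qquad\text{imply}\qquad\lco f\leq1.
\end{equation}

By \eqref{press}, $\wo{\nabla\overline q}\leq CM^2$. Choose $\lambda=CM^2\geq M$ such that $\lco\ut+\|\nabla\overline q\|_\infty\leq\lambda-2$ at all times, and set
\[
L(t)=C_1b\lambda e^{8C_0\lambda t}.
\]
We shall propagate the bounds
\begin{equation}\label{boot2}
\Lambda\leq\lambda,\qquad\|\om\|_\infty\leq2L,\qquad J\leq e^{K_1b}\delta^{-\sigma}.
\end{equation}
At $t=0$ we have $\|\om_0\|_\infty\leq L(0)$ and $J(0)\leq e^{C_*b}\delta^{-\sigma}$. Also $\Lambda(0)\leq\lambda-1$, by \eqref{int} applied to $u_0-\ut(0)$. So for $K_1$ large these bounds hold strictly at $t=0$.

Assume \eqref{boot2} on $[0,t_1]\subset[0,T]$. Then $A\leq3L\leq C_*b$, and $Y\leq e^{(C_*+K_1)b}\delta^{-\sigma}$ by Lemma \ref{Lnorm} b). Since $\al^\tau\leq\delta^{2\tau}$, for $K$ large we have $\al^\tau Y\leq1$. Proposition \ref{PN} a) gives $\Sigma+\wo N\leq e^{C_*b}$.

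\emph{The distance to $\ub$.} Let $W=u-\ub$. The field $u\cdot\nabla W-W\cdot\nabla u$ is orthogonal to gradients, and $\kappa(w-u)=\nu\PP\Delta w$. So \eqref{Ndef} and \eqref{euler} give
\begin{gather}
N+\nabla\overline q=\PP N+(I-\PP)\bigl(W\cdot\nabla(u+\ub)\bigr),\label{Nq}\\
D_tW=-W\cdot\nabla\ub+(N+\nabla\overline q)+\nu\PP\Delta w.\notag
\end{gather}
Test the last equation with $\psi=|W|^{p-2}W$, for which $\|\psi\|_{W^{1,p'}}\leq C_*b\|W\|_p^{p-2}$. The term $\int\PP N\cdot\psi$ is estimated in Proposition \ref{PN} a). By \eqref{S1},
\[
\Bigl|\int_\Om\PP\Delta w\cdot\psi\Bigr|=|\mathfrak a(w,\PP\psi)|\leq C_\be\wo u\|\psi\|_{W^{1,p'}}.
\]
We obtain
\[
\frac d{dt}\|W\|_p^p\leq C_*b\|W\|_p^p+e^{C_*b}(\al+\nu)\|W\|_p^{p-2},
\]
and therefore
\begin{equation}\label{Wp}
\|W\|_p\leq e^{C_*b}\delta.
\end{equation}

\emph{Verification of \eqref{hyp}.} By \eqref{Wp}, \eqref{S1} and \eqref{S2}, we can apply \eqref{int} to $u-\ut$ and to $w-\ut$. Thus $\Lambda\leq\lambda-1$ and $\lco w\leq\lambda$. By \eqref{bom}, $\|\zeta\|_{L^\infty(\Gamma)}\leq L$.

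By \eqref{Nq}, \eqref{Wp} and Proposition \ref{PN} a), the field $N+\nabla\overline q$ is bounded by $e^{C_*b}\delta$ in $L^2$ and by $e^{C_*b}$ in $W^{1,p}$. For $K$ large, \eqref{GN} gives $\|N\|_\infty\leq\lambda$. Consequently
\[
\Sigma+\Lambda L\leq3\lambda L+b\lambda+3L+\lambda L\leq8\lambda L=L'/C_0.
\]

\emph{Conclusion.} Proposition \ref{Pap} now gives $\|\om\|_\infty\leq L$ and $\frac d{dt}J^p\leq C_*b(J^p+b^{2p})$. Hence $J\leq e^{C_*b}\delta^{-\sigma}$. We choose $K_1$ larger than this last $C_*$, and then $K$ large enough for all the requirements above. All three inequalities in \eqref{boot2} are then strict on $[0,t_1]$. By continuity and Lemma \ref{Lapp} b), the solution exists and satisfies \eqref{boot2} on $[0,T]$. It is bounded in $E$ by Lemma \ref{Lnorm} b), as Lemma \ref{Lapp} c) requires. Finally, \eqref{concl} follows from $A\leq C_*b$ and \eqref{Wp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
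Apply Proposition \ref{Pstab} with $\sigma=0$, with $\ut=\ub$, and with $C(1+M)$ in place of $M$. The hypotheses on $u_0$ hold by Lemma \ref{Lnorm} c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here constants may also depend on $\gamma$. Let $\sigma=1-\gamma$. The condition on $p$ means that $\sigma<\frac{p-3}{p+3}$, and it implies $\gamma>3/p$. Extend $\ub(t)$ to $\R^3$, mollify it at scale $\delta$, restrict it to $\Om$ and apply $\PP$. The resulting admissible field $\ut$ satisfies
\[
\lip\ut+\delta^{-1}\|\ut-\ub\|_p+\delta^{-\gamma}\wo{\ut-\ub}+\delta^\sigma\wt\ut\leq CM.
\]
It remains to check the hypotheses of Proposition \ref{Pstab} on $u_0=S_{\delta^2}\ub(0)$. We use the results of Section \ref{Sell} with $\delta^2$ in place of $\al$. By \eqref{S1}, $\|u_0-\ub(0)\|_p\leq C_\be M\delta$. Write $u_0=w_1+w_2$, with $w_1=S_{\delta^2}\ut(0)$ and $w_2=S_{\delta^2}(\ub-\ut)(0)$.

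By \eqref{S1} and \eqref{GN}, for $K$ large,
\[
\wt{w_2}\leq C_\be M\delta^{-\sigma},\qquad\|\nabla w_2\|_\infty\leq C_\be M\delta^{\gamma-3/p}\leq M.
\]
By \eqref{S1}, \eqref{S2} and Lemma \ref{Lco} a), with $\eta=\tau-\sigma(1-\tau)>0$ and $K$ large,
\[
\|w_1\|_X\leq C_\be M\delta^{-\sigma},\qquad\lco{w_1-\ut(0)}\leq C_\be M\delta^\eta\leq M.
\]
So \eqref{mp} shows that $\curl w_1$ and $\curl\ut(0)$ are bounded by $L=CMb$. Lemma \ref{Lvec} a) gives
\[
\|h_L[\curl w_1]\|_p\leq\|\nabla\curl\ut(0)\|_p\leq CM\delta^{-\sigma}.
\]
In view of \eqref{hL}, and since $C_\be\leq Ce^b$, Proposition \ref{Pstab} applies with $C(1+M)$ in place of $M$.
\end{proof}

\section{Final remarks}\label{Sfin}

The range $s>5/2$ allowed by Theorem \ref{T1} is the whole range in which $H^s$ controls the Lipschitz norm. At $s=5/2$ the limiting Euler equations are ill-posed, already in $\R^3$, by the work of Bourgain and Li \cite{BoLi}.

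The linear growth in $\be$ of the Lipschitz bound in \eqref{concl} cannot be improved. Indeed, \eqref{navier} forces $|\nabla u|\geq|\be||u|$ on $\Gamma$. By \eqref{concl} and \eqref{GN}, $u\to\ub$ uniformly as $\delta\to0$. So $\|\nabla u(t)\|_\infty\geq c|\be|$ for small $\delta$, with $c>0$, unless $\ub(t)$ vanishes on $\Gamma$.

Our estimates do not reach the no-slip limit $\be\to\infty$ uniformly in $\al$ and $\nu$. The restriction $b\leq K^{-1}\log(1/\delta)$ comes from the growth rate $O(b)$ in \eqref{Jest}, which is the size of the vorticity on the wall. We do not know whether it is necessary. We also do not know whether Theorem \ref{T3} remains true when the H\"older data are not regularized at the scale $\sqrt{\al+\nu}$.

\end{document}
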